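\documentclass{article}
\usepackage[left=1.5in,right=1.5in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\mc}{{\text{-}\mathrm{mC}_R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\EI}{{}'\!E}
\newcommand{\EII}{{}''\!E}

\title{A short proof of the Quillen equivalences\\ for truncated multicomplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

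\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hu's theorem that successive truncations of multicomplexes are Quillen equivalent for the model structures of Cirici, Livernet, and Whitehouse. In a cofibrant $N$-multicomplex, the inner operators $\delta_1,\dots,\delta_{N-2}$ are injective and the sum of their images is direct. We show that this property alone makes the adjunction unit a weak equivalence. The proof works over any commutative ring and on all pages, and it uses neither the generating cofibrations nor cellular induction.
\end{abstract}

\section{Introduction}

An $N$-multicomplex is a bigraded module whose differential splits into $N$ homogeneous pieces $\delta_0,\dots,\delta_{N-1}$. Reading the pieces from either end gives two spectral sequences. The guiding examples are geometric: the differential forms on an almost complex manifold make up a $4$-multicomplex \cite{CW}, and for a complex manifold the two outer pieces vanish and leave a bicomplex.

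The homotopy theory of these objects was built in stages. Livernet, Whitehouse, and Ziegenhagen \cite{LWZ} expressed the pages of the spectral sequence in terms of the $\delta_i$. Model structures attached to one page of one spectral sequence are due to Cirici, Egas Santander, Livernet, and Whitehouse \cite{CELW} for bicomplexes. Fu, Guan, Livernet, and Whitehouse \cite{FGLW} constructed them for all $N\ge2$ and showed that they do not depend on $N$ up to Quillen equivalence. Cirici, Livernet, and Whitehouse \cite{CLW} then found model structures that see both spectral sequences, and left open whether their adjunction between $4$-multicomplexes and bicomplexes is a Quillen equivalence. Hu \cite{Hu} settled this by comparing any two successive truncations.

Here is his result. Write $(N\mc)_{r,s}$ for the model category of $N$-multicomplexes over $R$ in which a weak equivalence is a quasi-isomorphism on page $r$ of the first spectral sequence and on page $s$ of the second. Imposing $\delta_{N-1}=0$ or $\delta_0=0$ defines functors $\bq_+$ and $\bq_-$ to $(N-1)$-multicomplexes, with right adjoints $\bj_+$ and $\bj_-$.

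\begin{theorem}[{Hu \cite[Theorem 1.1]{Hu}}]\label{main}
For every commutative unital ring $R$ and all integers $N\ge3$ and $r,s\ge0$, both
\[
\begin{aligned}
\bq_+:(N\mc)_{r,s+1}&\ \rightleftarrows\ ((N-1)\mc)_{r,s}:\bj_+,\\
\bq_-:(N\mc)_{r+1,s}&\ \rightleftarrows\ ((N-1)\mc)_{r,s}:\bj_-
\end{aligned}
\]
are Quillen equivalences.
\end{theorem}

Our purpose is to give a simpler proof. As in \cite[Remark 4.1.2]{CLW} and \cite{Hu}, the task is to show that the unit is a weak equivalence on cofibrant objects. Hu does this by transfinite induction over cells. To run the induction he computes $\bq_\pm$ on the objects representing witness cycles and boundaries, uses the known spectral sequences of the witness cycle objects, proves that cofibrations are injective, and shows that cell attachments give exact sequences of pages.

We replace these steps by one property of a cofibrant object:
\[
\delta_1x_1+\dots+\delta_{N-2}x_{N-2}=0\quad\Longrightarrow\quad x_1=\dots=x_{N-2}=0.
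\]
For $N=3$ it just says that $\delta_1$ is injective. The property follows from a single lifting problem. It allows us to compare coefficients in two identities, \eqref{low} and \eqref{high} below, and this gives all we need about the kernel of the unit. The results we quote are the description of the pages, a monomial basis for the algebra of the $\delta_i$, and the existence of the model structures. All three are also used in \cite{Hu}, and no result of \cite{Hu} is assumed.

Our lifting argument combines two earlier ideas. Auyeung, Guu, and Hu \cite{AGH} showed, for $N=4$ over $\mathbb{C}$, that the inner operators generate a free algebra over which the whole algebra of operators is free of rank four. The proof of \cite[Proposition 4.1]{Hu} exploits the acyclicity of modules coinduced from $R$. We coinduce from the free subalgebra instead.

Section~2 sets up the spectral sequences and the model structures. Section~3 describes the adjunctions and their effect on pages. Section~4 proves the property above and deduces the theorem from it.

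\section{Spectral sequences and model structures}

We fix a commutative unital ring $R$ and write $n=N-1$ throughout. A bigraded module is identified with the direct sum of its components.

\begin{definition}[{cf.\ \cite[Definition 2.1.1]{CLW}}]
For $N\ge2$, let $\cA_N$ be the bigraded associative $R$-algebra with generators $\delta_0,\dots,\delta_n$, of bidegrees $|\delta_i|=(-i,1-i)$, and relations
\begin{equation}\label{relations}
\sum_{i+j=l}(-1)^i\delta_i\delta_j=0\qquad(0\le l\le 2n).
\end{equation}
An \emph{$N$-multicomplex} is a bigraded left $\cA_N$-module. With the module maps of bidegree $(0,0)$, these form the category $N\mc$.
\end{definition}

\begin{lemma}[{\cite[Lemma 2.1.4]{CLW}}]\label{basis}
The monomials $\delta_n^a\,u\,\delta_0^b$, where $a,b\in\{0,1\}$ and $u$ is a possibly empty word in $\delta_1,\dots,\delta_{n-1}$, form an $R$-basis of $\cA_N$.
\end{lemma}

It is convenient to remove the signs from \eqref{relations} and to gather the operators into a polynomial; compare the family of differentials in \cite[Section 3]{AGH}. For an $N$-multicomplex $X$ put
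\[
\partial_ix=(-1)^{i(q-p)}\delta_ix\quad(x\in X^{p,q}),\qquad
\partial=\sum_{i=0}^nt^i\partial_i:X[t]\to X[t].
\]
Each $\delta_i$ raises the total degree $q-p$ by one, so \eqref{relations} becomes $\partial^2=0$. Giving $t$ bidegree $(1,1)$ makes $\partial$ homogeneous. We denote the coefficient of $t^j$ in a polynomial $m$ by $m_j$.

Set $Z_0(X)=X$ and $B_0(X)=0$, and for $r\ge1$ let
\begin{equation}\label{ZB}
\begin{aligned}
Z_r(X)&=\{m_0\mid m\in X[t],\ \partial m\equiv0\bmod t^r\},\\
B_r(X)&=\{x\in X\mid \partial m\equiv xt^{r-1}\bmod t^r\text{ for some }m\in X[t]\}.
\end{aligned}
\end{equation}
These are the cycles and boundaries of the spectral sequence of $X$, by \cite{LWZ}; see \cite[Section 2]{FGLW} for the statement in our bidegrees. (The conditions are written there with $\sum(-t)^i\delta_i$ in place of $\partial$, which in each total degree amounts to a substitution $t\mapsto\pm t$.) That is,
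\[
B_r\subseteq B_{r+1}\subseteq Z_{r+1}\subseteq Z_r,\qquad E_r=Z_r/B_r,
\]
and the differential of $E_r$ has kernel $Z_{r+1}/B_r$ and image $B_{r+1}/B_r$, naturally in $X$. In particular, a morphism that is an isomorphism on one page is so on all later pages. We have $E_1(X)=H(X,\partial_0)$ and $E_2(X)=H(E_1(X),\partial_1)$, with
\[
Z_2(X)=\{x\in Z_1(X)\mid\partial_1x\in\partial_0X\},\qquad
B_2(X)=\partial_0X+\partial_1Z_1(X).
\]

\begin{lemma}\label{vanishing}
If $Z_r(X)\subseteq B_s(X)$ for some $s\ge r$, then $E_r(X)=0$.
\end{lemma}

\begin{proof}
Since $B_s\subseteq Z_s$, we get $Z_r=Z_{r+1}=\dots=Z_s=B_s$. So the pages $E_i$ with $r\le i<s$ have zero differential, and $E_r\cong E_s=0$.
\end{proof}

Reversing the order of the operators is an involution $X\mapsto X^\oo$ of $N\mc$ \cite[Lemma 2.1.6]{CLW}. Explicitly, $\delta_i$ acts on $X^\oo$ as $\delta_{n-i}$ acts on $X$, and
\[
(X^\oo)^{p,q}=X^{(n-1)p-nq,\;(n-2)p-(n-1)q}.
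\]
The two spectral sequences of $X$ are $\EI_r(X)=E_r(X)$ and $\EII_r(X)=E_r(X^\oo)$. The regrading preserves total degree. Hence, up to a sign depending only on total degree, the operator $\partial$ of $X^\oo$ is
\[
\partial^\oo=\sum_{i=0}^nt^i\partial_{n-i},
\]
and $Z_r(X^\oo)$ and $B_r(X^\oo)$ are given by \eqref{ZB} with $\partial^\oo$ in place of $\partial$. For example, $\EII_1(X)$ is $H(X,\partial_n)$, regraded.

\begin{theorem}[{\cite[Theorem 3.1.2]{CLW}}]\label{model}
For $N\ge2$ and $r,s\ge0$ there is a model structure $(N\mc)_{r,s}$ on $N\mc$ in which a morphism $g$ is
\begin{enumerate}[(1)]
\item a weak equivalence if and only if $\EI_{r+1}(g)$ and $\EII_{s+1}(g)$ are isomorphisms;
\item a fibration if and only if $\EI_i(g)$ and $\EII_j(g)$ are surjective for $0\le i\le r$ and $0\le j\le s$.
\end{enumerate}
\end{theorem}

By this description, the involution is an isomorphism of model categories between $(N\mc)_{r,s}$ and $(N\mc)_{s,r}$.

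\section{Truncation adjunctions}

From now on $N\ge3$, so $n\ge2$. An $(N-1)$-multicomplex $Y$ becomes an $N$-multicomplex $\bj_+Y$ when we let $\delta_n$ act by zero. Conjugating by the involutions gives $\bj_-Y=(\bj_+(Y^\oo))^\oo$, that is,
\begin{equation}\label{jminus}
(\bj_-Y)^{p,q}=Y^{q,\,2q-p},\qquad
(\delta_0,\delta_1,\dots,\delta_n)=(0,\delta_0^Y,\dots,\delta_{n-1}^Y).
\end{equation}
The functors $\bj_+$ and $\bj_-$ identify $(N-1)\mc$ with the full subcategories of $N\mc$ on which $\delta_n=0$ and $\delta_0=0$, respectively. Their left adjoints $\bq_+$ and $\bq_-$ take the largest quotient lying in the subcategory. In particular, the unit of $\bq_-\dashv\bj_-$ is the projection
\begin{equation}\label{unit}
\eta_X:X\longrightarrow X/K,\qquad K=\cA_N\delta_0X.
\end{equation}

The following comparison appears in \cite[Proposition 3.3]{Hu}. With the polynomial notation it can be read off directly.

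\begin{proposition}\label{pages}
Up to regrading there are natural isomorphisms
\[
\EI_0(\bj_-Y)\cong\EI_0(Y),\qquad
\EI_{i+1}(\bj_-Y)\cong\EI_i(Y),\qquad
\EII_i(\bj_-Y)\cong\EII_i(Y)
\]
for $i\ge0$. Hence $\bj_-:((N-1)\mc)_{r,s}\to(N\mc)_{r+1,s}$ preserves fibrations, and it preserves and reflects weak equivalences.
\end{proposition}

\begin{proof}
The first isomorphism is clear. The regrading in \eqref{jminus} preserves total degree, so $\partial^{\bj_-Y}=(-1)^kt\,\partial^Y$ in total degree $k$. By \eqref{ZB}, this gives $Z_{i+1}(\bj_-Y)=Z_i(Y)$ and $B_{i+1}(\bj_-Y)=B_i(Y)$. The third isomorphism holds because $(\bj_-Y)^\oo=\bj_+(Y^\oo)$ and $\bj_+$ does not change $\partial$. The last assertion now follows from Theorem~\ref{model}.
\end{proof}

\section{Quillen equivalences}

\begin{definition}
An $N$-multicomplex $X$ is \emph{independent} if the map
\[
X^{\oplus(n-1)}\to X,\qquad
(x_1,\dots,x_{n-1})\mapsto\delta_1x_1+\dots+\delta_{n-1}x_{n-1}
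\]
is injective. Replacing each $\delta_i$ by $\partial_i$ gives an equivalent condition.
\end{definition}

\begin{proposition}\label{cofibrant}
For all $r,s\ge0$, the cofibrant objects of $(N\mc)_{r,s}$ are independent.
\end{proposition}

\begin{proof}
Let $\cT\subseteq\cA_N$ be the subalgebra generated by $\delta_1,\dots,\delta_{n-1}$. By Lemma~\ref{basis} it is the free algebra on these elements. For $0\le i<n$, relation \eqref{relations} with $l=n+i$ says that $\delta_n\delta_i\in\pm\delta_i\delta_n+\cT$. It follows that $\delta_nu\in\pm u\delta_n+\cT$ for every word $u$ in $\cT$. So Lemma~\ref{basis} shows that each of
\[
(1,\ \delta_0,\ \delta_n,\ \delta_n\delta_0)\qquad\text{and}\qquad(1,\ \delta_n,\ \delta_0,\ \delta_0\delta_n)
\]
is a basis of $\cA_N$ as a left $\cT$-module.

Restriction from $N\mc$ to bigraded left $\cT$-modules has the right adjoint
\[
GM=\underline{\Hom}_{\cT}(\cA_N,M),\qquad(a\varphi)(b)=\varphi(ba),
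\]
where $\underline{\Hom}$ is the bigraded module of homogeneous maps. Evaluation on the first basis identifies $GM$ with a sum of four shifts of $M$, on which $\delta_0$ acts by
\[
(y_1,y_2,y_3,y_4)\mapsto(y_2,0,y_4,0).
\]
The second basis gives the same formula for $\delta_n$. Thus $G$ preserves surjections and $\EI_1(GM)=\EII_1(GM)=0$. By Theorem~\ref{model}, $G$ sends surjections to trivial fibrations.

Let $X$ be cofibrant, and choose a $\cT$-linear surjection $F\to X$ from a free bigraded $\cT$-module. The canonical map $X\to GX$ lifts to $GF$, so by adjunction $F\to X$ has a $\cT$-linear section. It therefore suffices to check the independence condition in $F$. There it holds because words with different first letters are different.
\end{proof}

The next lemma, on the kernel of the unit, is the main step.

\begin{lemma}\label{kernel}
Let $X$ be independent, and put $V=\partial_0X$ and $K=\cA_NV$. Then
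\begin{enumerate}[(1)]
\item $\EI_2(K)=0$;
\item $Z_1(K)=V$;
\item $\EII_1(K)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the bigraded submodules
\[
J=\partial_1K+\dots+\partial_{n-1}K,\qquad W=J+\partial_nV
\]
of $K$. Call $m\in K[t]$ \emph{admissible} if $\deg m<n$ and $m_0\in V$. For such an $m$ we always write $f=\partial m$. As $m$ runs through the admissible polynomials, the coefficient
\[
f_n=\partial_1m_{n-1}+\dots+\partial_{n-1}m_1+\partial_nm_0
\]
runs through $W$. Since $f_0=0$ and $\deg f<2n$, the coefficients of $t^n$ and $t^{2n}$ in $\partial f=0$ give
\begin{align}
-\partial_0f_n&=\partial_1f_{n-1}+\dots+\partial_{n-1}f_1,\label{low}\\
-\partial_nf_n&=\partial_1f_{2n-1}+\dots+\partial_{n-1}f_{n+1}.\label{high}
\end{align}
In particular $\partial_0W$ and $\partial_nW$ lie in $J$. So $V+W$ is stable under every $\partial_i$. As $V$ generates $K$ and $\partial_0V=0$, we obtain
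\begin{equation}\label{span}
K=V+W,\qquad\partial_0K=\partial_0W\subseteq J.
\end{equation}

(1) Let $x\in Z_2(K)$. By \eqref{span} there is an admissible $m$ with $\partial_1x=-\partial_0f_n$. By independence, \eqref{low} forces $f_{n-1}=x$ and $f_j=0$ for $j<n-1$. Hence $x\in B_n(K)$, and Lemma~\ref{vanishing} gives $\EI_2(K)=0$. In other words,
\begin{equation}\label{Z2}
Z_2(K)=\partial_0K+\partial_1Z_1(K).
\end{equation}

(2) Let $x\in Z_1(K)$, and write $x=v+f_n$ with $v\in V$ and $m$ admissible. Then $\partial_0f_n=0$, so \eqref{low} forces $f_j=0$ for $j<n$. Thus $f_n\in B_{n+1}(K)\subseteq Z_2(K)$, and \eqref{Z2} gives $x\in V+\partial_1Z_1(K)$. This shows that the submodule $U=Z_1(K)/V$ of $E_1(X)$ satisfies $U\subseteq\partial_1U$. But $\partial_1^2=0$ on $E_1(X)$, so $U=0$.

(3) Let $x\in K$ satisfy $\partial_nx=0$. We first show that $x\in W$. Write $x=v+w$ with $v\in V$ and $w\in W$. Then $\partial_nv=-\partial_nw\in J$, so there is an admissible $m$ with $m_0=v$ and $f_n=0$. For this $m$, \eqref{low} forces $f_1=0$, whence $v\in Z_2(K)$. By \eqref{Z2} and \eqref{span} we get $v\in J$, and so $x\in W$.

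We may now choose a new admissible $m$, with $f_n=x$. Then \eqref{high} forces $f_j=0$ for $j>n$. Reversing the order of the coefficients gives
\[
\partial^\oo\bigl(t^{n-1}m(t^{-1})\bigr)=t^{2n-1}f(t^{-1})\equiv xt^{n-1}\bmod t^n.
\]
Hence $Z_1(K^\oo)\subseteq B_n(K^\oo)$, and Lemma~\ref{vanishing} gives $\EII_1(K)=0$.
\end{proof}

\begin{proposition}\label{unit-equivalence}
If $X$ is independent, then $\eta_X:X\to\bj_-\bq_-X$ induces isomorphisms on $\EI_2$ and $\EII_1$. It is therefore a weak equivalence in $(N\mc)_{r+1,s}$ for all $r,s\ge0$.
\end{proposition}

\begin{proof}
By \eqref{unit}, $\eta_X$ is surjective with kernel $K$. This kernel is $\partial_n$-acyclic by Lemma~\ref{kernel}(3), so $\EII_1(\eta_X)$ is an isomorphism.

By Lemma~\ref{kernel}(2) we have $Z_1(X)\cap K=V$. So the sequence
\[
0\longrightarrow Z_1(X)/V\longrightarrow X/K\xrightarrow{\ \partial_0\ }V/\partial_0K\longrightarrow0
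\]
is exact, and its terms are $\EI_1(X)$, $\EI_1(X/K)$ and $\EI_1(K)$. The first map is $\EI_1(\eta_X)$ and the second anticommutes with $\partial_1$. The last term is $\partial_1$-acyclic by Lemma~\ref{kernel}(1), so $\EI_2(\eta_X)$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The involutions exchange the two assertions, so we treat $\bq_-\dashv\bj_-$. This is a Quillen adjunction by Proposition~\ref{pages}. Let $X$ be cofibrant in $(N\mc)_{r+1,s}$. Propositions~\ref{cofibrant} and~\ref{unit-equivalence} show that $\eta_X$ is a weak equivalence. Since $\bj_-$ preserves and reflects weak equivalences, a morphism $g:\bq_-X\to Y$ is a weak equivalence if and only if its adjoint $\bj_-(g)\circ\eta_X$ is one. This is the defining property of a Quillen equivalence \cite[Definition 1.3.12]{Hovey}.
\end{proof}

We recover Hu's answer to the question in \cite[Remark 4.1.2]{CLW}.

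\begin{corollary}
The adjunction $(4\mc)_{1,1}\rightleftarrows(2\mc)_{0,0}$ of \cite[Section 4.1]{CLW} is a Quillen equivalence.
\end{corollary}

\begin{proof}
Its right adjoint sends a bicomplex $M$ to the $4$-multicomplex with $M^{q,2q-p}$ in bidegree $(p,q)$ and operators $(0,\delta_0^M,\delta_1^M,0)$. By \eqref{jminus} this functor is $\bj_-\bj_+$. Apply Theorem~\ref{main} twice, passing through $(3\mc)_{0,1}$.
\end{proof}

\begin{remark}
Proposition~\ref{unit-equivalence} also shows that $\bq_-$ preserves weak equivalences between independent objects, and the same holds for $\bq_+$ by symmetry. So the derived functors can be evaluated on an independent multicomplex without cofibrant replacement. This applies, for instance, to every submulticomplex of $\cA_N\otimes_RM$, where $M$ is an arbitrary bigraded $R$-module. Some hypothesis on $X$ is needed. For the multicomplex $Rx\oplus R\delta_0x$ of \cite[Remark 4.1.2]{CLW}, the map $\EI_2(\eta_X)$ is $0\to R$.
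\end{remark}

\end{document}
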